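# Triggers and the Complexity of Quantified Semi-Linear Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the quantified constraint satisfaction problem for every finite expansion $\Gamma$ of $(\mathbb R;\ x+y=z,\ \le,\ \{1\})$ by semi-linear relations. The answer depends on two properties. The first is whether all relations of $\Gamma$ have Horn definitions. The second is whether $\Gamma$ has a *trigger*, that is, a primitive positive formula whose optimal value is a bounded but non-constant function of a real parameter. Without a trigger, the problem is in P in the Horn case and NP-complete otherwise. With a trigger, it is coNEXPTIME-complete in the Horn case, and otherwise complete for alternating exponential time with polynomially many alternations. We also show that the Horn fragment of the theory of real addition is coNEXPTIME-complete.

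## 1. Introduction

A system of linear inequalities can be decided in polynomial time, whereas the first-order theory of real addition needs exponential time [6]. Between the two lies a family of problems that allow both quantifiers but only one connective. There is one such problem for each relational structure $\Gamma$.

**Quantified Constraint Satisfaction for $\Gamma$ (QCSP($\Gamma$))**
INPUT: A sentence $Q_1v_1\cdots Q_Nv_N\,\phi$, where $Q_i\in\{\exists,\forall\}$ and $\phi$ is a conjunction of atomic formulas over $\Gamma$.
QUESTION: Is the sentence true in $\Gamma$?

We study this problem for the finite expansions of
$$\Gamma_{\rm lin}=\big(\mathbb R;\ \{(x,y,z)\mid x+y=z\},\ \le,\ \{1\}\big)$$
by semi-linear relations. For existential sentences, the complexity was classified by Bodirsky, Jonsson and von Oertzen [3]: the problem is in P if all relations have Horn definitions, and NP-complete otherwise. Jonsson and Thapper [9] extended the dichotomy to all semi-linear languages containing addition. As far as we know, the classification with universal quantifiers has remained open, as has the complexity of quantified Horn formulas over the reals.

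Known results on quantified constraints concern other languages. Over a finite domain, every QCSP is in $\Pi_2^p$ or PSPACE-complete [17]. Equality languages are completely classified [2, 18], and there are results for languages definable from a dense order [13]. All these problems lie in PSPACE. For $\Gamma_{\rm lin}$ itself, a polynomial-time algorithm is known [16]. Our universal quantifiers range over all of $\mathbb R$; quantified linear programs in the sense of Subramani [15] restrict them to intervals, which is a different problem.

We give a complete classification. Besides Horn definability, it needs one new notion. A *trigger* is a primitive positive formula $G(y,b)$ for which $y\mapsto\inf\{b\mid G(y,b)\}$ is bounded and not constant. The complexity of QCSP($\Gamma$) is then as follows (Theorem 5.3).

| | no trigger | trigger |
|---|---|---|
| **Horn** | in P | coNEXPTIME-complete |
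| **not Horn** | NP-complete | AEXP(poly)-complete |

Here AEXP(poly) is alternating exponential time with polynomially many alternations. All four cases occur. Adding $\ne$ to $\Gamma_{\rm lin}$ keeps the problem in P, and adding $\{0,1\}$ makes it NP-complete. Adding both makes it as hard as the full theory of real addition.

Section 3 shows that a trigger lets the universal player communicate exponentially many bits in one move. Section 4 shows that without a trigger, the existential player can win every true instance by moving far along fixed directions and choosing generic values. Section 5 gives a Helly-type upper bound for Horn formulas and assembles the classification. It also shows that the Horn fragment of the theory of $(\mathbb R;+,1)$ is coNEXPTIME-complete. Over the integers, in contrast, the corresponding fragment is as hard as Presburger arithmetic [4].

## 2. Preliminaries

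### 2.1. Quantified constraints

A *qc-formula* is built from atomic formulas using $\wedge$, $\exists$ and $\forall$. It is *primitive positive* (pp) if $\forall$ does not occur. Every qc-formula can be put into prenex form in polynomial time. We view a prenex sentence as a game in which the existential and the universal player choose the values of their variables in order.

Our reductions start from sentences
$$Q_1f_1\cdots Q_kf_k\ \forall p\in\{0,1\}^n\ \ \theta\big(p,f_1(p^1),\dots,f_k(p^k)\big), \tag{1}$$
where $\theta$ is a propositional formula, each $p^i$ is a subtuple of $p$, and each $f_i$ ranges over Boolean functions.

**Theorem 2.1** ([7, 12]). *Deciding the truth of (1) is AEXP(poly)-complete. It is NEXPTIME-complete if all $Q_i$ are existential.*

The theory of $(\mathbb R;+,\le,1)$ is in AEXP(poly) [1, 5]. Hence so are all problems considered here.

### 2.2. Semi-linear relations

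A relation is *semi-linear* if it is first-order definable in $(\mathbb R;+,\le,1)$. By quantifier elimination [5], it is a Boolean combination of rational linear inequalities. Its rational points are therefore dense in it. A semi-linear function of one variable is piecewise affine, with finitely many rational pieces. We use the maximum norm throughout. We write $\overline S$ for the closure of $S$, and $\operatorname{dir}F$ for the linear space parallel to an affine space $F$.

For each semi-linear $S\subseteq\mathbb R^k$, fix a finite arrangement of rational hyperplanes such that $S$ is a union of its cells. A *flat* is a non-empty intersection of some of these hyperplanes; this includes $\mathbb R^k$. Every cell is convex and is open in its affine hull. That hull is a flat, and we say that the cell *spans* it.

Let $R(S)$ be the set of all $d$ such that $S$ contains a ray $\{a+td\mid t\ge0\}$. If $d$ is a recession direction of the closure of a cell $Z$, then $Z+d\subseteq Z$. Hence $R(S)$ is the union of the recession cones of the closures of the cells in $S$. In particular, it is a finite union of rational polyhedral cones, and $R(\overline S)=R(S)$.

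A set is *essentially convex* if it omits only finitely many points of each segment whose endpoints it contains. This property is preserved by intersections, products and projections. A *Horn-DLR formula* is a conjunction of clauses, each consisting of rational linear disequalities and at most one weak linear inequality.

**Theorem 2.2** ([3, Sections 2.3, 3.2, 4 and 5.1]).

1. *Rational linear equations and weak inequalities have pp-definitions in $\Gamma_{\rm lin}$ that can be computed in polynomial time.*
2. *A semi-linear relation is essentially convex if and only if it has a Horn-DLR definition. In that case its closure is convex.*
3. *If a semi-linear relation $S$ is not essentially convex, then this is witnessed by a segment with rational endpoints, and deciding pp-sentences over $(\Gamma_{\rm lin},S)$ is NP-hard.*

**Theorem 2.3** ([8, 10]). *Satisfiability of Horn-DLR formulas can be decided in polynomial time.*

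From now on, $\Gamma$ is an expansion of $\Gamma_{\rm lin}$ by finitely many semi-linear relations. We call $\Gamma$ *Horn* if all its relations are essentially convex. By Theorem 2.2(1), we may use linear constraints freely in definitions over $\Gamma$.

### 2.3. Definability of Boolean values and triggers

The first lemma uses the rescaling of a gap from [3, Section 3.1].

**Lemma 2.4.** *If $\Gamma$ is not Horn, there are a pp-definable $U\subseteq[0,1]$ and rationals $\alpha<\beta$ in $\overline U$ with $U\cap(\alpha,\beta)=\emptyset$. For each $\eta>0$, there is a pp-definable set $U_\eta$ with $\{0,1\}\subseteq U_\eta\subseteq[0,\eta]\cup[1-\eta,1]$.*

*Proof.* Restrict a relation to the segment given by Theorem 2.2(3), and take a maximal open gap $(\alpha,\beta)$. For $U_\eta$, choose rational points of $U$ close enough to $\alpha$ and $\beta$. Restrict $U$ to the interval between them and rescale it to $[0,1]$. ∎

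A set $S$ has the *initial segment property* if, for all $a,b\in S$, we have $a+\varepsilon(b-a)\in S$ for all sufficiently small $\varepsilon>0$. Essentially convex sets have this property.

**Lemma 2.5.** *If some relation of $\Gamma$ lacks the initial segment property, then $\{0,1\}$ is pp-definable.*

*Proof.* For small $\varepsilon$, the cell of $a+\varepsilon(b-a)$ depends only on the cells of $a$ and $b$. So the property fails for a pair of rational points. Restricting to their segment gives a pp-definable $V\subseteq[0,1]$ that contains $0$ and $1$ and has $m=\inf(V\setminus\{0\})>0$. Choose a rational $r\in V$ with $m\le r<2m$. Then $V(x)\wedge V(r-x)$ defines $\{0,r\}$. ∎

**Definition 2.6.** A *trigger* of $\Gamma$ is a pp-definable relation $G\subseteq\mathbb R^2$ whose *value function* $g(y)=\inf\{b\mid G(y,b)\}$ is real-valued, bounded and not constant on $\mathbb R$.

**Lemma 2.7.** *If $\Gamma$ has a trigger, then it has one that is upward closed in $b$ and whose value function is non-negative and vanishes for all large $y$.*

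*Proof.* Being bounded and semi-linear, $g$ takes a constant value $g_+$ for large $y$. If $g$ exceeds $g_+$ somewhere, use $\max(g-g_+,0)$. Otherwise, first replace $g$ by $h(y)=\inf_{y'\ge-y}g(y')$. This function equals $g_+$ for very negative $y$, and equals $\inf g<g_+$ for large $y$, so the first case applies to it. Both operations, and upward closure, are given by pp-definitions. ∎

## 3. Hardness

We encode Boolean functions by real numbers. Identify $\{0,1\}^n$ with $\{0,\dots,2^n-1\}$. For $f\colon\{0,1\}^n\to\{0,1\}$, let
$$\operatorname{code}(f)=\sum_{q<2^n}(2f(q)+1)\,5^{-q-1}+\tfrac12\,5^{-2^n}.$$
Starting from $\rho_0=\operatorname{code}(f)$, the remainders $\rho_{q+1}=5\rho_q-(2f(q)+1)$ stay in $[\frac14,\frac34]$ and end with $\frac12$. Distinct functions have distinct codes.

Let $p\in\{0,1\}^n$ and $c\in\{0,1\}$ be parameters. Consider states $(r,q)$ with $r\in\mathbb R$ and $q\in\{0,1\}^n$. A *step* leads from $(r,q)$ to $(5r-a,\ q+1\bmod 2^n)$, where $a\in\{1,3\}$, and $a=2c+1$ if $q=p$. The step relation is a positive Boolean combination of linear equations, of size polynomial in $n$.

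Let $\operatorname{Dig}(y,p,c)$ say that $2^n$ steps lead from $(y,0)$ to $(\frac12,0)$. Then
$$\operatorname{Dig}(y,p,c)\iff y=\operatorname{code}(f)\text{ for some $f$ with }f(p)=c.$$
The relation of taking $2^n$ steps is obtained by $n$ *squarings* $Z\mapsto Z\circ Z$. We will define squarings with only one occurrence of $Z$, using the classical device of [6, 14].

### 3.1. Horn languages

A qc-definable relation $H\subseteq\mathbb R^k\times[0,1]$ *detects* a set $Z\subseteq\mathbb R^k$ *with error $\eta$* if:

- $H(u,1)$ holds for all $u$;
- $H(u,0)$ holds for all $u\notin Z$;
- for $u\in Z$, $H(u,b)$ implies $b\ge1-\eta$.

**Lemma 3.1.** *Let $\Gamma$ be Horn and have a trigger. Given a rational $\eta\in(0,1)$, one can compute in polynomial time a pp-formula that detects $\{0\}$ with error $\eta$.*

*Proof.* Take $G$ as in Lemma 2.7. It is essentially convex, so $\overline G$ is convex. This closure is the epigraph of the lower semicontinuous hull of $g$. That hull is bounded and convex, hence constant. Therefore $g$ vanishes outside a finite set $Y$.

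After affine changes, assume that $g$ attains its maximum at $0$, with $g(0)=1$. Choose a rational $\lambda$ such that no $y\ne0$ has both $y\in Y$ and $\lambda y\in Y$. Then $g(y)+g(\lambda y)$ equals $2$ for $y=0$ and is at most $1$ otherwise. The required formula is
$$0\le b\le1\ \wedge\ \exists b_1,b_2\,\big(G(y,b_1)\wedge G(\lambda y,b_2)\wedge b_1+b_2\le1+\eta+b\big).\qquad∎$$

**Lemma 3.2.** *Let $\Gamma$ be Horn and have a trigger. Suppose that $Z$ is given by an expression built from linear equations using $\wedge$, $\vee$, $\exists$ and squaring. Then a qc-formula that detects $Z$ with error $\frac12$ can be computed in polynomial time.*

*Proof.* Detect each equation with error $\eta_0$, by Lemma 3.1. All variables named $b$ or $e$ below, with or without decorations, are constrained to $[0,1]$. Let $H_1,H_2$ detect $Z_1,Z_2$.

- The formula $H_1(u,b)\wedge H_2(u,b)$ detects $Z_1\cup Z_2$, with the larger of the two errors.
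- The formula $\exists b_1,b_2\,(H_1(u,b_1)\wedge H_2(u,b_2)\wedge b_1+b_2-1\le b)$ detects $Z_1\cap Z_2$, with the sum of the errors.
- The formula $\forall z\,H_1(u,z,b)$ detects the projection of $Z_1$, with the same error.

For squaring, let $H$ detect $Z$ with error $\eta$, and let $E$ detect equality of tuples with error $\eta'$. Parameters are left implicit. Consider
$$\begin{aligned}
\forall w\,\exists b_1,b_2\,\forall u',v'\,\exists b',e_1,e_2\ \big(&b_1+b_2-1\le b\ \wedge\ H(u',v',b')\\
&\wedge\ E((u',v'),(u,w),e_1)\ \wedge\ b'+e_1-1\le b_1\\
&\wedge\ E((u',v'),(w,v),e_2)\ \wedge\ b'+e_2-1\le b_2\big).
\end{aligned}$$
For $b=1$, the existential player wins by setting all his variables to $1$.

Suppose that $(u,v)\notin Z\circ Z$ and $b=0$. For a given $w$, assume by symmetry that $(u,w)\notin Z$. The existential player chooses $b_1=0$ and $b_2=1$. He then chooses $b'=0$ if $(u',v')=(u,w)$, and $e_1=0$ otherwise. The remaining variables are set to $1$.

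If $(u,v)\in Z\circ Z$, a suitable $w$ forces $b_1,b_2\ge1-\eta-\eta'$. So the formula detects $Z\circ Z$ with error $2(\eta+\eta')$.

Each operation uses each of its arguments once. The final error is at most $\eta_0$ times an exponential in a polynomial of the input size. Thus an $\eta_0$ with polynomially many bits suffices. ∎

**Proposition 3.3.** *If $\Gamma$ is Horn and has a trigger, then QCSP($\Gamma$) is coNEXPTIME-hard.*

*Proof.* Consider (1) with all $Q_i$ existential. With parameters $y_1,\dots,y_k$, let $p\to p'$ hold if $p,p'\in\{0,1\}^n$, $p'=p+1\bmod2^n$, and
$$\exists c\in\{0,1\}^k\ \Big(\theta(p,c)\wedge\bigwedge_i\operatorname{Dig}(y_i,p^i,c_i)\Big).$$
Then (1) is true if and only if, for some $y_1,\dots,y_k$, there is a path of length $2^n$ from $0$ to $0$. This statement is an expression as in Lemma 3.2, without free variables. If $H(b)$ detects it, then $H(0)$ is true exactly when (1) is false. ∎

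### 3.2. Languages that are not Horn

Throughout this subsection, $\Gamma$ has a trigger and is not Horn. We first construct two kinds of atoms whose failure can be detected.

Take $U,\alpha,\beta$ from Lemma 2.4. Write $\rhd$ for $\ge$ if $\alpha\in U$, and for $>$ otherwise. Choose a rational $\beta'\in U$ with $\beta\le\beta'\le\beta+\frac12(\beta-\alpha)$. For $|x|\le M$, consider
$$0\le b\le1\ \wedge\ \exists u\,\Big(U(u)\wedge x\ge M\frac{\alpha-u}{\beta'-\alpha}\wedge b\ge\frac{u-\alpha}{\beta'-\alpha}\Big). \tag{2}$$
The choice $u=\beta'$ permits $b=1$. A choice $u\le\alpha$ is possible exactly when $x\rhd0$, and it permits $b=0$. Every other choice forces $b\ge\frac23$. So (2) detects the failure of $x\rhd0$ with error $\frac13$, for $x$ in a bounded range.

Next, take $G$ from Lemma 2.7 and let $\gamma=\frac12\sup g$. Define $A(y)$ by
$$\exists b_0\,\big(G(y,b_0)\wedge\gamma\rhd b_0\big).$$
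For every $y$ there is a $b_0$ in a fixed bounded interval with $G(y,b_0)$. Applying (2) to $\gamma-b_0$ therefore detects the failure of $A$, with error $\frac13$, on all of $\mathbb R$. The predicate $A$ holds for large $y$ and fails somewhere. Translate it so that the supremum of its failures is $0$. Then $A$ holds on $(0,\infty)$, and at least one of the following is true:

- **(I)** $A$ fails on an interval $(-\delta,0)$, with $\delta$ rational;
- **(II)** $A$ fails at $0$.

An *extended formula* is built with $\wedge$, $\vee$ and quantifiers from the following ingredients:

- universal variables over $\mathbb R$, existential variables over $[-1,2]$, and propositional variables of both kinds;
- propositional literals;
- atoms $A(\ell)$, where $\ell$ is a rational affine form in real variables;
- atoms $\ell\rhd\ell'$, where $\ell,\ell'$ are rational affine forms in existential real variables.

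**Lemma 3.4.** *Deciding extended sentences reduces to QCSP($\Gamma$) in polynomial time.*

*Proof.* For a propositional variable $s$, replace $\forall s\,\psi$ by
$$\forall y\,\exists s\,\Big(\big((s\wedge A(1+y))\vee(\neg s\wedge A(1-y))\big)\wedge\psi\Big).$$
Every $y$ allows some value of $s$, and each value of $s$ is the only one allowed for some $y$. So this preserves truth.

Pass to prenex form. Give each non-propositional atom an innermost existential variable $e$, replace the atom by $\neg e$, and require that $e$ is true whenever the atom fails. Convert the resulting propositional matrix to 3-CNF with further innermost existential variables.

Let propositional variables range over $U_{1/10}$, and read $\neg s$ as $1-s$. Express a clause by requiring that its literals sum to at least $\frac12$. Express the requirement on $e$ by $\exists b\,(H(u,b)\wedge b\le e)$, where $H$ detects the failure of the atom.

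A winning strategy for the extended sentence wins the new one, using the exact values $0$ and $1$. Conversely, rounding the propositional variables turns a winning strategy for the new sentence into one for the old. ∎

The existential player may be unable to commit himself to an exact point of a finite set. We therefore let him name a small interval.

Let $\Sigma$ be $\{1,3\}$ or $\{0,1,2,3,4\}$. A digit *stands for* $1$ if it is at least $3$, and for $0$ otherwise. A *$\Sigma$-expansion* of $x$ is a sequence $a_0,\dots,a_{2^n-1}\in\Sigma$ such that, with $\rho_0=x$, all remainders $\rho_{q+1}=5\rho_q-a_q$ lie in $[-\frac18,\frac98]$. It is *proper* if they lie in $[0,1]$.

**Lemma 3.5.** *One can construct in time polynomial in $n$ an extended formula $\operatorname{Read}_\Sigma(l,r,p,c)$, with $p$ and $c$ propositional, such that:*

1. *if it holds, then every $x\in[l,r]$ has a $\Sigma$-expansion in which $a_p$ stands for $c$;*
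2. *if $x\in[0,1]$ has a proper $\Sigma$-expansion in which $a_p$ stands for $c$, then it holds for all $l,r$ sufficiently close to $x$.*

*Proof.* A state is a triple $\sigma=(l,r,q)$, where $q$ is a propositional $n$-bit counter. Write $\sigma\prec\sigma'$ if $q=q'$, $l\rhd l'$ and $r'\rhd r$.

Let $P_0(\sigma,\sigma')$ say that $q'=q+1\bmod 2^n$, that $l'\rhd-\frac18$ and $\frac98\rhd r'$, and that some $a\in\Sigma$ satisfies
$$5l-a\rhd l',\qquad r'\rhd5r-a,\qquad q=p\Rightarrow a\text{ stands for }c.$$
Define $P_{j+1}(\sigma,\sigma')$ as
$$\exists\tau\,\forall s\,\exists\mu,\mu'\,\Big(P_j(\mu,\mu')\wedge\big((s\wedge\sigma\prec\mu\wedge\mu'\prec\tau)\vee(\neg s\wedge\tau\prec\mu\wedge\mu'\prec\sigma')\big)\Big),$$
and let $\operatorname{Read}_\Sigma$ be $\exists\sigma'\,P_n((l,r,0),\sigma')$.

By induction, $P_j(\sigma,\sigma')$ implies that the counter advances by $2^j$, and that every $x\in[l,r]$ is carried into $[l',r']$ by $2^j$ admissible digits. This proves (1).

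For (2), suppose that $2^j$ consecutive digits of the proper expansion carry a remainder $x$ to a remainder $x'$, and that $-\frac18<l'<x'<r'<\frac98$. We claim that $P_j$ holds, with the corresponding counters, for all $l,r$ close enough to $x$. This is clear for $j=0$.

For the induction step, work backwards. For the second half, choose an interval $\mu'$ around $x'$ strictly inside $[l',r']$. The induction hypothesis gives an interval $\mu$ around the middle remainder. Choose $\tau$ strictly inside this interval, and the interval $\mu'$ for the first half strictly inside $\tau$, both around the middle remainder. The induction hypothesis gives an interval $\mu$ around $x$ for the first half. All $l,r$ in its interior work. ∎

**Proposition 3.6.** *If $\Gamma$ has a trigger and is not Horn, then QCSP($\Gamma$) is AEXP(poly)-hard.*

*Proof.* We translate (1) into an extended sentence. It ends with $\forall p\,\exists c_1,\dots,c_k$, and its matrix is the conjunction of $\theta(p,c)$ with the formulas specified below.

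Replace $\exists f_i$ by $\exists l_i,r_i$, and add the conjunct
$$r_i\rhd l_i\ \wedge\ \operatorname{Read}_{\{1,3\}}(l_i,r_i,p^i,c_i).$$
By Lemma 3.5(2), a small interval around $\operatorname{code}(f)$ permits the answer $c_i=f(p^i)$ for every $p$. Conversely, $l_i$ has at most one $\{1,3\}$-expansion, since changing a digit changes the remainder by $2$. So every interval permits only answers given by one fixed function.

The translation of $\forall f_i$ depends on the case.

*Case (I).* Replace it by $\forall y_i\,\exists l_i,r_i$. Add $\operatorname{Read}_{\{0,\dots,4\}}(l_i,r_i,p^i,c_i)$ and, with $\kappa=\delta/4$, the conjunct
$$A(\kappa(y_i-1))\ \vee\ A(-\kappa y_i)\ \vee\ \big(A(\kappa(y_i-l_i))\wedge A(\kappa(r_i-y_i))\big).$$
If $y_i=\operatorname{code}(f)$, this forces $l_i\le y_i\le r_i$. The remainders of a code lie in $[\frac14,\frac34]$, so it has only one $\{0,\dots,4\}$-expansion. Hence $c_i=f(p^i)$ is forced.

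For an arbitrary $y_i$, the existential player takes $x=y_i$ if $y_i\in[0,1]$, and $x=0$ otherwise. He fixes a proper expansion of $x$ and plays a small interval around $x$. He can then answer according to one fixed function.

*Case (II).* Here $A(x)\vee A(-x)$ defines $x\ne0$. The complement of the step relation, with propositional parameters $p$ and $c$, is therefore an extended formula. The complement of $Z\circ Z$ is defined by
$$\forall w\,\exists s\,\forall u',v'\,\Big(\big(s\wedge(u',v')\ne(u,w)\big)\vee\big(\neg s\wedge(u',v')\ne(w,v)\big)\vee\neg Z(u',v')\Big).$$
So $\neg\operatorname{Dig}$ has an extended formula of polynomial size. Replace $\forall f_i$ by $\forall y_i$, and add $\neg\operatorname{Dig}(y_i,p^i,\neg c_i)$. If $y_i=\operatorname{code}(f)$, this says that $c_i=f(p^i)$. If $y_i$ is not a code, it holds for all answers, in particular for those of the zero function.

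In both cases, each player can impose any function at his turn. Moreover, every move of the opponent can be treated as the choice of some function. Winning strategies for (1) therefore transfer to the extended sentence, for either player. Lemma 3.4 completes the proof. ∎

## 4. Languages without Triggers

In this section, $\Gamma$ has no trigger. We first derive two geometric consequences. For $T\subseteq\mathbb R\times\mathbb R^k$, write $T_y=\{w\mid T(y,w)\}$.

**Lemma 4.1.** *Let $T$ be pp-definable, with all $T_y$ non-empty and contained in $[-M,M]^k$. If $0\in\overline{T_y}$ for some $y$, then this holds for every $y$. If $\{0,1\}$ is pp-definable, the same is true with $T_y$ in place of $\overline{T_y}$.*

*Proof.* Suppose that $0\in\overline{T_{y_0}}$ and $0\notin\overline{T_{y_1}}$.

If $\Gamma$ is Horn, then $\overline{T_{y_1}}$ is compact and convex. Some rational linear form $\ell$ is thus at least $1$ on it. The formula $\exists w\,(T(y,w)\wedge b=\ell(w))$ defines a trigger.

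Otherwise, choose a rational $\varepsilon>0$ with $\|w\|>\varepsilon$ on $T_{y_1}$, and let $\eta=\min(\frac13,\frac{\varepsilon}{2M})$. Consider
$$\exists w\,\big(T(y,w)\wedge U_\eta(b)\wedge\|w\|\le\tfrac\varepsilon2+Mb\big).$$
Its value function takes values in $[0,1]$. It vanishes at $y_0$ and is at least $1-\eta$ at $y_1$. So this is a trigger.

For the last assertion, use $\exists w\,(T(y,w)\wedge b\in\{0,1\}\wedge\|w\|\le Mb)$ instead. ∎

**Lemma 4.2.** *Let $S$ be pp-definable and non-empty.*

1. *$R(S)$ is a convex polyhedral cone.*
2. *Let $D\subseteq R(S)$ be a rational polyhedral cone. Let $a\in S$, $u\in\operatorname{span}D$ and $e\in\operatorname{relint}D$ be rational. Then $a+u+te\in\overline S$ for all large $t$. If $\{0,1\}$ is pp-definable, then $a+u+te\in S$ for all large $t$.*

*Proof.* We begin with (2). Define $T(y,w)$ by
$$\|w\|\le M\ \wedge\ \exists t\ge0\ \ S(a+w+yu+te).$$
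For every $y$, the vector $yu+te$ lies in $D$ when $t$ is large. It is then a recession direction of one of the finitely many cells in $S$. Fix a point in each such cell, and take $M$ larger than their distances from $a$. Then all $T_y$ are non-empty.

Since $0\in T_0$, Lemma 4.1 gives $0\in\overline{T_1}$. Thus the distance from $a+u+te$ to $S$ has infimum $0$ over $t\ge0$. Replacing $u$ by $u+t_0e$ gives the same over $t\ge t_0$, for every integer $t_0$. This distance is eventually affine in $t$, so it is eventually $0$. If $\{0,1\}$ is pp-definable, the same argument shows that $\{t\mid a+u+te\in S\}$ is unbounded above, so it contains a half-line.

For (1), let $d,d'\in R(S)$ be rational. Choose a rational $a$ with $a+\tau d'\in S$ for all $\tau\ge0$. The set
$$\{(\tau,t)\mid\tau\ge0,\ a+\tau d'+td\notin\overline S\}$$
is semi-linear. By (2), applied to the cone generated by $d$, it contains no upward vertical ray with rational $\tau$. So $(0,1)$ is not one of its ray directions. These directions form a closed set, so $(1,C)$ is not among them for large $C$. It follows that $d'+Cd\in R(\overline S)=R(S)$ for large $C$.

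Hence every segment between rational points of $R(S)$ starts inside $R(S)$. If the closed set $R(S)$ were not convex, some such segment would leave it. The first exit point would be a rational point of $R(S)$, and the rest of the segment would give a contradiction. ∎

Now fix an instance $Q_1v_1\cdots Q_Nv_N\bigwedge_cS_c(v_c)$, where $v_c$ is the tuple of variables in constraint $c$. We use the subscript $c$ for the corresponding projection of any vector or cone in $\mathbb R^N$. Let $X\subseteq\mathbb R^N$ be the set of solutions of the matrix.

Call a coordinate $i$ *free* in an affine space if some direction of that space has its first non-zero entry at position $i$. Given flats $L_c$ of the relations $S_c$, put
$$\mathcal A=\{v\mid v_c\in L_c\text{ for all }c\}.$$
A flat $F\subseteq L_c$ is *forced* if $\{v\in\mathcal A\mid v_c\in F\}$ is non-empty and every existential coordinate that is free in $\mathcal A$ is also free in this subspace. This can be checked by Gaussian elimination.

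**Definition 4.3.** A family $(L_c)$ of flats is a *certificate* if it satisfies the following.

- **(C1)** There is an $a\in X$ such that, for every $c$, the cell of $a_c$ spans $L_c$.
- **(C2)** For every universal $i$ and each $\sigma\in\{1,-1\}$, there is a vector $d$ with $d_1=\dots=d_{i-1}=0$, $d_i=\sigma$, and $d_c\in R(S_c\cap L_c)$ for all $c$.
- **(C3)** Every forced flat $F\subseteq L_c$ meets $S_c$.

**Proposition 4.4.** *An instance with a certificate is true.*

*Proof.* Choose $a$ and the vectors in (C2) rational. Let $D$ be the cone generated by these vectors, and let $s$ be their sum. By Lemma 4.2(1), $D_c\subseteq R(S_c\cap L_c)$. In particular, $D\subseteq\operatorname{dir}\mathcal A$.

Let $B$ and $B^c$ be open balls of the same small rational radius, around $a$ in $\mathcal A$ and around $a_c$ in $L_c$. We choose the radius so that each $B^c$ lies in the cell of $a_c$. Put
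$$P(K)=B+Ks+D,\qquad P^c(K)=B^c+Ks_c+D_c.$$
These sets decrease as $K$ grows. Fix an integer $K$ so large that every cell meeting $P^c(K)$ meets $P^c(K')$ for all $K'$. Call these cells *deep*.

*Claim 1. Every deep cell $Z$ contains a ray $\{p+te\mid t\ge0\}$ with $p\in P^c(K)$ and $e\in\operatorname{relint}D_c$, both rational.*

Let $d^1,d^2,\dots$ be the projections of the generators of $D$. The polyhedron of all $(x,\kappa,\lambda)$ with
$$x\in\overline{B^c},\qquad\lambda\ge0,\qquad x+\kappa s_c+\textstyle\sum_j\lambda_jd^j\in\overline Z$$
is unbounded above in $\kappa$. So it has a rational recession direction $(0,1,\mu)$ with $\mu\ge0$. Take $e=s_c+\sum_j\mu_jd^j$, and any rational $p\in Z\cap P^c(K)$. This proves the claim.

The existential player plays so that the values chosen so far extend to a point of $P(K)$. No universal move can prevent this, because $P(K)$ is closed under adding the vectors from (C2). At an existential coordinate that is free in $\mathcal A$, he has an open interval of choices.

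He uses this freedom to avoid all flats that are not forced, much as disequalities are avoided in [11]. Such a flat either cannot be reached within $\mathcal A$, or has an existential coordinate, free in $\mathcal A$, at which at most one value keeps it reachable. Only finitely many values must be avoided at each move.

In the resulting play $v$, the cell of each $v_c$ is deep and spans a forced flat. Call such a cell *critical*. It remains to prove the following.

*Claim 2. Every critical cell is contained in $S_c$.*

Suppose not, and let $Z$ be a counterexample of maximal dimension. Let $F$ be the flat it spans. Take $p$ and $e$ from Claim 1, and write $p=a'+u$ with rational $a'\in B^c$ and $u\in\operatorname{span}D_c$.

If $F=L_c$, then $Z$ is open in $L_c$ and hence disjoint from $\overline{S_c\cap L_c}$. This contradicts Lemma 4.2(2).

So $F\ne L_c$. The cell of $a'$ spans $L_c$, so $a'\notin F$, and therefore $u\notin\operatorname{dir}F$. For $y\in\mathbb R$, let $F_y$ be the smallest flat containing $F+yu$. Every $F_y$ is forced. Indeed, $u$ is the projection of a direction of $\mathcal A$, so $F_y$ can be reached within $\mathcal A$, and $\operatorname{dir}F\subseteq\operatorname{dir}F_y$. Define $T(y,w)$ by
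$$w\in\operatorname{dir}F\ \wedge\ \|w\|\le M\ \wedge\ \exists t\ge0\ \ S_c(p+w+yu+te).$$
There are two kinds of values of $y$.

- Suppose that $\dim F_y>\dim F$. For large $t$, the point $p+yu+te$ lies in $P^c(K)$ and in $F+yu$. Arbitrarily small perturbations $w\in\operatorname{dir}F$ move it off every hyperplane that does not contain $F+yu$. The perturbed point lies in a deep cell spanning $F_y$. By the choice of $Z$, this cell is contained in $S_c$. Hence $0\in\overline{T_y}$.
- Suppose that $F_y=F+yu$. This happens for only finitely many $y$. By (C3), each of these flats meets $S_c$. So these $T_y$ are non-empty if $M$ is large enough.

Thus all $T_y$ are non-empty, and $0\in\overline{T_y}$ for some $y$. However, for small $w\in\operatorname{dir}F$, the whole ray $p+w+te$ lies in $Z$. So $0\notin\overline{T_0}$, contradicting Lemma 4.1. ∎

**Theorem 4.5.** *If $\Gamma$ has no trigger, then QCSP($\Gamma$) is in NP. If $\Gamma$ is moreover Horn, it is in P.*

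*Proof.* We first note that a true instance satisfies (C2) for every family with $X\subseteq\mathcal A$. Fix the first $i-1$ values of a play that follows a winning strategy. Every value of $v_i$ then extends to a point of $X$. These extensions form finitely many convex sets, one for each choice of cells for the constraints. One of these sets is unbounded in the direction $\sigma v_i$. A recession direction of its closure gives the required $d$.

*Case 1: all relations of $\Gamma$ have the initial segment property.* Then $X$ has it too. If $X\ne\emptyset$, let $L_c$ be the smallest flat containing $\{v_c\mid v\in X\}$.

This family satisfies (C1). Indeed, suppose that a point of $X$ avoids some hyperplanes, and that another hyperplane does not contain $X$. Moving the point slightly towards a point of $X$ outside that hyperplane avoids it as well. Repeating this gives the point $a$.

If the instance is true, the family satisfies (C2), as noted above. It also satisfies (C3). To see this, let $F\subseteq L_c$ be forced. Against a winning strategy, the universal player can keep the play extendable to a point $v\in\mathcal A$ with $v_c\in F$. At a non-free existential coordinate, the opponent has only one value that stays in $\mathcal A$. At a free one, every value preserves extendability. The final play lies in $X$, so $F$ meets $S_c$.

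By Proposition 4.4, an instance is therefore true if and only if it has a certificate. A certificate can be guessed together with the cells in (C1). It is verified by linear programming and Gaussian elimination, using Lemma 4.2(1) for (C2). So the problem is in NP.

If $\Gamma$ is Horn, we are in Case 1, and Theorem 2.3 decides whether $X$ is empty. It also computes the flats $L_c$: for each hyperplane, add one disequality to the matrix and test satisfiability. It remains to check (C2) and (C3). So the problem is in P.

*Case 2: some relation lacks the initial segment property.* Then $\{0,1\}$ is pp-definable, by Lemma 2.5. We claim that the instance is true if and only if $X\ne\emptyset$ and (C2) holds with each $L_c$ the whole space. This condition is in NP, and we have seen that it is necessary.

For sufficiency, take a rational $a\in X$, and define $D$ and $s$ as in Proposition 4.4. The existential player can keep the play in $a+Ks+D$. For large $K$, the argument of Claim 1 shows that each cell met by $a_c+Ks_c+D_c$ contains a ray $a_c+u+te$ as in Lemma 4.2(2). By the last assertion of that lemma, the cell is contained in $S_c$. ∎

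## 5. The Classification

### 5.1. Quantified Horn formulas

**Theorem 5.1.** *Deciding prenex sentences with a Horn-DLR matrix is in coNEXPTIME.*

*Proof.* We use the test terms of Ferrante and Rackoff [5]. Let $\psi(x,y)$ be quantifier-free, and let $y=b(x)$ range over the boundaries of its atoms that involve $y$. To decide a quantifier on $y$, it suffices to substitute the terms $0$, $b\pm1$ and $(b+b')/2$.

One such elimination increases the bit length of the coefficients by at most a constant factor. So there is an exponential bound $B$ with the following property. For each subformula $\forall v_i\,\psi$ of the input that is false at a tuple $a$, there is an affine term $t(v_1,\dots,v_{i-1})$, with coefficients of at most $B$ bits, such that $\psi(a,t(a))$ is false.

Define *expansions* of subformulas recursively.

- The only expansion of the matrix is the matrix itself.
- An expansion of $\forall v_i\,\psi$ is $\exists v_i\,(v_i=t\wedge\psi')$, where $t$ is an affine term with coefficients of at most $B$ bits, and $\psi'$ is an expansion of $\psi$.
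- An expansion of $\exists v_i\,\psi$ is $\exists v_i\,(\psi_1\wedge\psi_2\wedge\psi_3)$, where $\psi_1,\psi_2,\psi_3$ are expansions of $\psi$.

Each subformula has finitely many expansions and implies all of them. They are existential Horn-DLR formulas of exponential size.

We claim that if a subformula is false at $a$, then so is one of its expansions. We use induction. The universal step follows from the choice of $B$.

For the existential step, consider the sets $\{x\in\mathbb R\mid\psi'(a,x)\}$, where $\psi'$ ranges over the expansions of $\psi$. By induction, their intersection is empty. Each of them is essentially convex, and so is an interval with finitely many points removed. Consider the intersection of these intervals. If it is empty, two of them are already disjoint. If it is a point, two of them determine that point and a third set omits it. It cannot contain more than one point, since only finitely many points are removed in total. So three of the sets have empty intersection, which proves the claim.

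To show that a sentence is false, guess an expansion and check by Theorem 2.3 that it is unsatisfiable. ∎

**Corollary 5.2.** *Deciding prenex sentences over $(\mathbb R;+,1)$ whose matrix is a conjunction of Horn clauses of linear equations is coNEXPTIME-complete.*

*Proof.* Such clauses can be written in Horn-DLR form, so Theorem 5.1 gives the upper bound.

For hardness, repeat Lemma 3.2 and Proposition 3.3 without the constraints to $[0,1]$. Detect an equation $\ell=0$ by the clause $\ell=0\to b=1$. Replace each inequality $x+x'-1\le x''$ in Lemma 3.2 by the clause $(x=1\wedge x'=1)\to x''=1$. The same strategies work, and membership in a detected set now forces $b=1$ exactly. ∎

### 5.2. Semi-linear constraint languages

**Theorem 5.3.** *Let $\Gamma$ be an expansion of $\Gamma_{\rm lin}$ by finitely many semi-linear relations.*

1. *If $\Gamma$ is Horn and has no trigger, then QCSP($\Gamma$) is in P.*
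2. *If $\Gamma$ is not Horn and has no trigger, then QCSP($\Gamma$) is NP-complete.*
3. *If $\Gamma$ is Horn and has a trigger, then QCSP($\Gamma$) is coNEXPTIME-complete.*
4. *If $\Gamma$ is not Horn and has a trigger, then QCSP($\Gamma$) is AEXP(poly)-complete.*

*Proof.* Items 1 and 2 follow from Theorems 4.5 and 2.2(3). Item 3 follows from Proposition 3.3 and Theorems 5.1 and 2.2(2). Item 4 follows from Proposition 3.6 and the upper bound in Section 2.1. ∎

By the time hierarchy theorems, the separation between languages with and without a trigger is unconditional. We give examples of each case.

*Disequality.* A pp-formula over $(\Gamma_{\rm lin},\ne)$ defines a projection of a polyhedron with finitely many hyperplanes removed. Every non-empty slice of that set is dense in the corresponding slice of the polyhedron. A bounded value function is therefore convex, and hence constant. This is case 1.

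*Bounded relations.* Suppose that all added relations are bounded, and that $G$ is pp-definable with a bounded value function. Restrict $b$ to a large interval and relax each added relation to a box. The resulting polyhedron has recession directions that change $y$ by $\pm1$ and fix all bounded variables. Adding these directions preserves the original constraints, so the value function is constant. In particular, $(\Gamma_{\rm lin},\{0,1\})$ is in case 2.

*Implication.* The relation $x=0\to z=0$ is Horn, and it gives the trigger $b\ge0\wedge(y=0\to b=1)$. This is case 3.

*Two easy languages combined.* The language $(\Gamma_{\rm lin},\ne,\{0,1\})$ has the trigger $b\in\{0,1\}\wedge b\ne y$, so it is in case 4. The same holds for the expansion by the single unary relation $S=(-\infty,0]\cup[1,\infty)$, which has the trigger $b\ge0\wedge S(y+b)$.

## 6. Open Problems

Having a trigger is a condition on all pp-definable relations. It would be useful to have an equivalent condition that can be read off from the cells of the given relations, and to know the complexity of testing it.

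Our proofs use the order and the constant $1$ throughout. The existential problem is understood for every semi-linear language containing addition [9]. We do not know which further complexities appear for the quantified problem at that level of generality.
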